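\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\VW{\mathsf{VW}}
\newcommand\Inst{\mathsf{Inst}}
\newcommand\ee{\mathbf e}
\newcommand\dPic{\mathbf{Pic}}
\newcommand\cPic{\mathcal Pic}
\newcommand\vir{\mathrm{vir}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Kum{Kum}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
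\DeclareMathOperator\alb{alb}
\DeclareMathOperator\mult{mult}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{Elliptic sheaf counting on local $K3$ and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We lift Thomas' formula for the $K$-theoretic Vafa-Witten invariants of $K3$ surfaces to the elliptic genus, and to every other genus defined by an odd power series. The result holds for abelian as well as $K3$ surfaces, for all Mukai vectors and all Brauer classes.

On a $K3$ surface the elliptic invariants are governed by the Igusa cusp form and satisfy S-duality in every rank. On an abelian surface they are governed by generalised Kummer varieties and obey a different multiple cover formula.
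\end{abstract}
\maketitle

\section*{Introduction}

Let $(S,H)$ be a polarised complex $K3$ or abelian surface, and set $b=b_1(S)\in\{0,4\}$. Its Vafa-Witten invariants count compactly supported semistable sheaves on $X=S\times\C$, equivariantly for the scaling action on $\C$, whose character we write as $t=e^z$. The numerical invariants of \cite{TT} integrate 1 over a virtual cycle, and the $K$-theoretic invariants of \cite{T1} integrate the $\widehat A$ class. We study the invariants $\VW^f_v(z)$ obtained by integrating the multiplicative class of $x/f(x)$, where
$$
f(x)=x+f_3x^3+f_5x^5+\dots
$$
is \emph{any} odd power series over a $\Q$-algebra. The sheaves may be twisted by a Brauer class. When $S$ is abelian we fix their determinants and those of their Fourier-Mukai transforms. The definitions are in Section \ref{defs}.

For a Mukai vector $v=(r,c,a)$ put\footnote{This is Mukai's sign, opposite to the one in \cite[Theorem 1]{T2}.} $v^2=c^2-2ra$ and
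$$
Y_v:=\begin{cases}\Hilb^{v^2/2+1}S& S\text{ a $K3$ surface},\\ \Kum^{v^2/2}S& S\text{ abelian},\end{cases}
$$
where $\Kum^kS$ is the fibre of the sum map $\Hilb^kS\to S$. Thus $Y_v$ has dimension $v^2+2-b$, and is empty when this is negative. For a compact complex manifold $Y$ with Chern roots $x_i$ let
$$
\varphi_f(Y;z):=\int_Y\prod_i\frac{x_i\,f(z-x_i)}{f(x_i)}\,.
$$

\begin{main}\label{A}
For every $K3$ or abelian surface, polarisation, Brauer class, Mukai vector $v$ and odd series $f$,
$$
\VW^f_v(z)\ =\ \sum_{d|v}\,d^{\,2b}\left(\frac{f(dz)}{f(z)}\right)^{\!b-2}\varphi_f\big(Y_{v/d};dz\big).
$$
\end{main}

Take $f$ to be $h(x):=e^{x/2}-e^{-x/2}$. Then $h(dz)/h(z)$ is the quantum integer $[d]_t$ and $\varphi_h(Y_v;z)=t^{-\dim Y_v/2}\chi_{-t}(Y_v)$. So for an untwisted $K3$ surface this case is the main theorem of \cite{T2}, which refines the numerical formula of \cite{MT,To}. The \emph{elliptic} invariants come from
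$$
\vartheta(x):=h(x)\prod_{k\ge1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2}\,,
$$
for which $\varphi_\vartheta$ is the elliptic genus. They reduce to the $K$-theoretic ones at $q=0$. Write the reciprocal of the Igusa cusp form as $\chi_{10}^{-1}=\sum_{k\ge-1}\psi_k(q,t)\,p^k$, set $\psi_k=0$ for $k<-1$, and let $\Delta=q\prod(1-q^k)^{24}$. Let $\mathsf V_k$ be the index-raising Hecke operator on Jacobi forms of weight $-2$.

\begin{main}\label{B}
On a $K3$ surface,
\begin{equation}\label{ellK3}
\VW^\vartheta_v\ =\ \Delta\,\vartheta(z)^2\sum_{d|v}\psi_{v^2/2d^2}\big(q,t^d\big).
\end{equation}
On an abelian surface, if $v^2=2k>0$ and $v$ has divisibility $D$,
\begin{align}
\VW^\vartheta_v\ &=\ \frac{k^4}{\vartheta(z)^2}\sum_{d|v}\big(\vartheta^2\big|\mathsf V_{k/d^2}\big)\big(q,t^d\big),\label{ellab}\\
\VW^h_v\ &=\ k\sum_{ij=k}i^3\,\sigma_3\big(\!\gcd(i,j,D)\big)\,[j]_t^2\,.\label{Kab}
\end{align}
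\end{main}

In both cases $\VW^\vartheta_v$ is a meromorphic Jacobi form of weight 0 and index $\frac12\dim Y_v$. The multiple cover factor in Theorem \ref{A} is what gives all the summands the same index. As far as we know \eqref{Kab} is new even at $t=1$.

Having all Brauer classes lets us turn on an arbitrary 't Hooft flux $w\in H^2(S,\Z/r)$. Let $S$ be a $K3$ surface. For an integral lift $\tilde w$, the vectors $v=(r,\tilde w,a)$ are Mukai vectors on the $\mu_r$-gerbe defined by $w$. Set
$$
Z_{r,w}(\tau,\zeta,\sigma):=\frac1{\Delta\,\vartheta(z)^2}\sum_{a\in\Z}\VW^\vartheta_v\,p^{\,v^2/2r},\qquad(q,t,p)=\big(e^{2\pi i\tau},e^{2\pi i\zeta},e^{2\pi i\sigma}\big).
$$
The S-duality of \cite{VW} survives the elliptic refinement.

\begin{main}\label{C}
For all $r\ge1$ and all $w$, the series $Z_{r,w}$ is the expansion of a meromorphic function, and
$$
Z_{r,w}\Big(\tau-\frac{r\zeta^2}\sigma,\frac\zeta\sigma,-\frac1\sigma\Big)\ =\ \frac1{r^{11}\sigma^{10}}\sum_{w'\in H^2(S,\Z/r)}e^{2\pi i\,w\cdot w'/r}\,Z_{r,w'}(\tau,\zeta,\sigma).
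$$
\end{main}

Besides \cite{T2}, the closest earlier results are the following.
\begin{itemize}
\item Elliptic genera and cobordism classes of the instanton branch were studied in \cite{GK}, and arbitrary descendent integrals on $K3$ surfaces in \cite{Ob}, in the absence of strictly semistable sheaves. In that situation our $\VW^\vartheta_v$ is the virtual chiral elliptic genus of \cite{FMR}; see also \cite{Liu2}.
\item Jiang and Tseng treated the numerical invariants of $K3$ gerbes and numerical S-duality in all ranks \cite{JT1,JT2}. The $K$-theoretic S-duality for $K3$ surfaces was known in prime rank \cite{JK,T2}.
\item Fixing the determinant of the Fourier-Mukai transform is Gulbrandsen's device for counting sheaves on abelian threefolds \cite{Gu}.
\end{itemize}

The proof in \cite{T2} passes by autoequivalences to 1-dimensional sheaves and ends with Kawai and Yoshioka's calculation of $\chi_y$ genera, so it is tied to that genus. We instead lower the rank using pairs, following Mochizuki \cite{Mo} and Joyce \cite{J}, whose work also contains the principle that most walls contribute nothing when $H^2(\cO_S)\ne0$. As in Karpov and Moreira's work \cite{KM}, we cross walls using Halpern-Leistner's non-abelian localisation theorem \cite{HL2}. We do not use the main theorem of \cite{T2}.

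\subsection*{Plan}
Section \ref{defs} defines the invariants. In Section \ref{van} we adapt the cosection argument of \cite{PT,T1} to express them in terms of their instanton contributions. Oddness of $f$ is used only there. In Section \ref{inst} we identify the instanton contribution with an Euler characteristic on the Artin stack of semistable sheaves, deform away the Brauer class, and move to rank 1. Section \ref{comp} deduces that this contribution cannot detect the divisibility of $v$, which gives Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section \ref{dual}.

\begin{rmk}
On an abelian surface both sides of Theorem \ref{A} vanish when $v^2\le0$. For $v^2=0$ one should fix only the determinant, as in \cite{TT,T1}. Proposition \ref{SU} computes those invariants too.
\end{rmk}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Vafa-Witten invariants for all genera}\label{defs}

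\subsection{Sheaves}
Represent the Brauer class by a $\mu_m$-gerbe over $S$. By a \emph{sheaf} we mean a coherent sheaf of weight 1 on this gerbe; it has a Chern character in $H^*(S,\Q)$. Since $H^3(S,\Z)$ is torsion free there are topological line bundles of weight 1. Their first Chern classes form a coset
\begin{equation}\label{coset}
B+H^2(S,\Z)\ \subset\ H^2(S,\Q).
\end{equation}
By the Kummer sequence and the Lefschetz theorem there is an algebraic line bundle of weight 1 if and only if \eqref{coset} contains a $(1,1)$ class. Set $v(E):=e^{-B}\ch(E)\sqrt{\td S}\in H^{\mathrm{ev}}(S,\Z)$. Its square is $-\chi(E,E)$, and its divisibility does not depend on the choice of $B$. A \emph{Mukai vector} is any $v\in H^{\mathrm{ev}}(S,\Z)$ such that $e^Bv=(r,c,a)$ has $c\in NS(S)_\Q$ and
$$
r>0,\qquad\text{or}\quad r=0<c\cdot H,\qquad\text{or}\quad r=0,\ c=0,\ a>0.
$$
Fix a locally free sheaf $G$ (in the untwisted case usually $\cO_S$) and define stability by the Hilbert polynomial $\chi(G,E(n))$. The stack of semistable sheaves of class $v$ is a quotient stack with a projective GIT quotient \cite{Sim,Y2}.

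We give it the reduced derived structure of \cite{STV}. Let $\dPic$ be the derived Picard stack of $S$ and $\cPic\subset\dPic$ its smooth classical truncation. The \emph{reduction} of a derived stack carrying a family of sheaves $\cE$ is its base change to $\cPic$ along the map $(\det\cE)^m$ to $\dPic$. On obstruction spaces this map is $m$ times the composition
\begin{equation}\label{cosec}
\mathrm{Ob}\longrightarrow\Ext^2(E,E)\xrightarrow{\ \tr\ }H^2(\cO_S)=\C.
\end{equation}
So if the stack is quasi-smooth and \eqref{cosec} is everywhere onto, the reduction is quasi-smooth with the same truncation. The trace is onto for all $E\ne0$, being Serre dual to $\id_E$.

Let $\cM_v$ be the reduction of the derived stack of semistable sheaves of class $v$. Write $\pi$ for projection along $S$ and put
$$
R:=R\mathcal Hom_\pi(\cE,\cE),\qquad T:=2-R
$$
in $K$-theory. Both classes are self-dual, and $T$ is the virtual tangent bundle of $\cM_v$ modulo scalar automorphisms. It has rank $v^2+2$.

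When $S$ is abelian, let $\alb(E)$ be the pair consisting of the determinants of the untwisted sheaf $G^\vee\otimes E$ and of its Fourier-Mukai transform. This defines a map\footnote{It is defined on the derived stack because $\dPic$ maps to the classical Picard scheme. Indeed restriction to a smooth ample curve $C$ gives $\dPic\to\Pic(C)\to S$. The corresponding map $\Pic(S)\to S$ is \'etale, so $\cPic\to\Pic(S)$ extends uniquely to $\dPic$ over $S$.} to a torsor under $\widehat S\times S$. Set
$$
\omega:=(\rk G)^{-8}\alb^*[\mathrm{pt}],
$$
in $K$-theory or in cohomology. By Grothendieck-Riemann-Roch the cohomology class is, up to a universal sign, the product of the $H^1$ components of the eight classes $\pi_*(\ch(\cE)\gamma)$, where $\gamma$ runs through a basis of $H^{\mathrm{odd}}(S,\Z)$. Here we use that multiplication by $\ch(G^\vee)$ on $H^{\mathrm{odd}}$ has determinant $(\rk G)^8$. So this class is independent of $G$, and is unchanged on tensoring $\cE$ by a line bundle. When $S$ is a $K3$ surface we set $\omega:=1$.

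\subsection{Pairs}
Let $\cA$ be the abelian category of semistable sheaves with the same reduced Hilbert polynomial as $v$. ``Subobject'' will refer to $\cA$. Choose $n\gg0$ so that $G^\vee\otimes E(n)$ has no higher cohomology for $E\in\cM_v$. The spaces $\Hom(G,E(n))$ form a vector bundle $V$ on $\cM_v$, of rank $N>0$ say. Let $\PP_v(V)$ be the complement of its zero section, which is the stack of pairs $(E,s)$ with $s\ne0$. It is a projective bundle over $\cM_v$ modulo scalars, with relative tangent bundle
$$
U:=V/\cO\!\cdot\!s.
$$
The \emph{Joyce-Song pairs}, for which $s$ lies in no proper subobject of $E$, form an open substack $P_v\subset\PP_v(V)$. It is a projective quasi-smooth scheme with virtual tangent bundle $T+U$.

By Serre duality the truncation of the shifted cotangent stack $T^*[-1]\PP_v(V)$ parametrises triples $(E,s,\phi)$ with $\phi\in\End(E)/\C\cdot\id$. These are pairs on $X$ up to translation. We normalise $\phi$ by $\tr(\phi|_V)=0$. Let $\cN_v$ be the open locus on which $s$ lies in no proper $\phi$-invariant subobject. It is a quasi-projective scheme, projective over the coarse space of semistable Higgs sheaves, so the fixed locus of the $\C^*$ action scaling $\phi$ is projective; cf.\ \cite{TT}. The shifted symplectic form \cite{Ca} gives $\cN_v$ a symmetric equivariant obstruction theory with
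\begin{equation}\label{Tvir}
\mathrm{Ob}=\Omega_{\cN_v}\otimes t,\qquad T^{\vir}=T^\sharp+U^\sharp,\qquad\text{where }W^\sharp:=W-tW^\vee.
\end{equation}

Let $\Phi_f$ be the multiplicative class $\prod x_i/f(x_i)$ of the equivariant Chern roots. Using virtual localisation, define
\begin{equation}\label{def}
\VW^f_v(z)\ :=\ \frac{(-1)^{N-1}}{[N]_t\,f(z)^b}\int_{[\cN_v]^{\vir}}\omega\ \Phi_f(T^\sharp)\,\Phi_h(U^\sharp).
\end{equation}
Thus $f$ sees the deformations of the sheaf on $X$, while the auxiliary section is always treated $K$-theoretically, as in \cite{T1,Liu1}. The insertion $\omega/f(z)^b$ restricts us to a fibre of $\alb$ and removes the $b$ trivial obstructions dual to its normal directions. That \eqref{def} is independent of $n$ is part of Theorem \ref{A}.

The virtual cycle of a projective scheme depends only on the scheme and the $K$-theory class of its virtual tangent bundle \cite{Si}. For an untwisted $K3$ surface, $\cN_v$ and the class $T^{\vir}=(1-t)(1-R)+V-tV^\vee$ are those of \cite[Section 1.2]{T2}. So by virtual Riemann-Roch \cite{CFK,FG}, $\VW^h_v$ is the invariant studied there. In the same language the integral defining $\VW^\vartheta_v$ is
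$$
\chi_t\Big(\cN_v,\ \cO^{\vir}\otimes K_{\vir}^{1/2}\otimes\bigotimes_{k\ge1}\Sym_{q^k}\!\big(T^\sharp+T^{\sharp\vee}\big)\Big).
$$

\section{Vanishing and multiple covers}\label{van}

Over the $\C^*$-fixed locus of $\cN_v$ the universal sheaf splits into weight spaces $\cE=\bigoplus_i\cE_i\,t^{-i}$, with $s$ a section of $\cE_0$ and $\phi\colon\cE_i\to\cE_{i+1}$. Conversely any such graded family is fixed. Stability says precisely that $(E_0,s)$ is a Joyce-Song pair and $E=\bigoplus_{i\ge0}\phi^i(E_0)$. So a fixed point is a chain of surjections
$$
E_0\twoheadrightarrow E_1\twoheadrightarrow\dots\twoheadrightarrow E_{d-1}\ne0
$$
in $\cA$. The classes $v(E_i)$ are locally constant. Call a connected component \emph{uniform} if they are all equal, or equivalently if all the surjections are isomorphisms. For each $d|v$ the uniform components of length $d$ make up a copy of the scheme $P_{v/d}$. The next lemma is a version of \cite[Theorem 5.34]{T1}, which goes back to \cite{PT}.

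\begin{lem}\label{vanish}
A component $F$ which is not uniform has $[F]^{\vir}=0$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the endomorphism of $\cE|_F$ which is the identity on $\cE_0,\dots,\cE_{d-2}$, and on $\cE_{d-1}$ is the constant making $\tr(\epsilon|_V)=0$. Deforming $\phi$ to first order in the direction $\epsilon$ gives a vector field of weight 1 on $\cN_v$ along $F$. By \eqref{Tvir} this is an invariant map $\mathrm{Ob}|_F\to\cO_F$, and so a cosection of the obstruction sheaf of $F$. By \cite{KL} it is enough to show that the vector field has no zeros.

At a zero there is $\xi\in\End E$ with $\xi\phi-\phi\xi=\epsilon$. Taking a graded piece we may assume that $\xi$ maps $E_i$ to $E_{i-1}$. Then $\xi\phi=1$ on $E_0$. Suppose $\xi\phi=i$ on $E_{i-1}$, with $i\le d-2$. Surjectivity of $\phi$ gives $\phi\xi=i$ on $E_i$, and therefore $\xi\phi=i+1$ on $E_i$. By induction $\phi$ is injective on $E_0,\dots,E_{d-2}$, so $F$ is uniform, a contradiction.
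\end{proof}

For an equivariant class $W$ with no weight zero part let $f(W):=\prod f(x_i)$, extended multiplicatively to virtual bundles. Since $f$ is odd,
\begin{equation}\label{odd}
f(W-W^\vee)=(-1)^{\rk W}.
\end{equation}
The moving parts of $T^\sharp$ and $U^\sharp$ enter the localisation of \eqref{def} through the factor $1/f(T^{\sharp,\mathrm{mov}})h(U^{\sharp,\mathrm{mov}})$. In particular the locus $\phi=0$ makes the \emph{instanton contribution}
\begin{equation}\label{instdef}
\Inst^f_v(z):=\frac{(-1)^{N-1}}{[N]_t\,f(z)^b}\int_{[P_v]^{\vir}}\omega\ \Phi_f(T)f(tT^\vee)\ \Phi_h(U)h(tU^\vee).
\end{equation}

\begin{thm}\label{mcf}
$\displaystyle\VW^f_v(z)=\sum_{d|v}d^{\,2b}\left(\frac{f(dz)}{f(z)}\right)^{\!b-2}\Inst^f_{v/d}(dz).$
\end{thm}

\begin{proof}
By Lemma \ref{vanish} we need only consider the uniform loci $P_{v/d}$. Use a subscript 0 for objects built from $\cE_0$, and let $\rho=t^{-1}+\dots+t^{1-d}$. Then
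$$
V=V_0(1+\rho),\qquad R=R_0(1+\rho)(1+\rho^\vee).
$$
Since $(1-t)(1+\rho)(1+\rho^\vee)=1-t^d+\rho-\rho^\vee$ and $t(1+\rho^\vee)=t^d+\rho^\vee$, we find
\begin{align*}
T^\sharp&=T_0-t^dT_0^\vee+2(t^d-t)-\big(R_0\rho-(R_0\rho)^\vee\big),\\
U^\sharp&=U_0-t^dU_0^\vee-(t^d-t)+\big(V_0\rho-(V_0\rho)^\vee\big).
\end{align*}
The fixed part of their sum is $T_0+U_0$, so the virtual cycle is $[P_{v/d}]^{\vir}$ by \cite{Si}. By \eqref{odd}, and because $R_0$ has even rank, the moving parts contribute
$$
f(t^dT_0^\vee)\,\frac{f(z)^2}{f(dz)^2}\cdot h(t^dU_0^\vee)\,[d]_t\,(-1)^{N-N_0}.
$$
Finally $\omega=d^{\,2b}\omega_0$, since $\alb(E)=d\cdot\alb(E_0)$. Substituting into \eqref{def} and using $[N]_t=[d]_t[N_0]_{t^d}$ gives the $d$th summand.
\end{proof}

\section{Instantons and the stack of sheaves}\label{inst}

It remains to show that $\Inst^f_v(z)=\varphi_f(Y_v;z)$. From now on everything takes place on $S$. We use Euler characteristics $\chi(\cX,F)$ of perfect complexes on quasi-smooth derived stacks. These are finite when $\cX$ is projective over a stack with a proper good moduli space. As $\cO_\cX$ is bounded, they depend only on the $K$-theory class of $F$ on the truncation of $\cX$.

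\subsection{Wall crossing}
We need the following case of the localisation theorem of \cite{HL2}. Let $\cX$ be quasi-smooth, with a finite $\Theta$-stratification whose semistable locus $\cX^{ss}$ and centres $\cZ_\alpha$ have proper good moduli spaces. Then for every perfect complex $F$,
\begin{equation}\label{NAL}
\chi(\cX,F)=\chi(\cX^{ss},F)+\sum\nolimits_\alpha\chi(\cZ_\alpha,F_\alpha),
\end{equation}
where $F_\alpha$ is a perfect complex, the weight zero part of $F/e(N_{\cZ_\alpha/\cX})$.

\begin{prop}\label{wall}
Let $\cX$ be the reduction of a quasi-smooth open substack of the derived stack of sheaves, or of pairs with $s\ne0$. Suppose that
\begin{enumerate}
\item[(i)] its truncation is $[Q/\Gamma]$, with $\Gamma$ reductive and $Q$ projective over a $\Gamma$-scheme which has a projective good quotient, and
\item[(ii)] the map \eqref{cosec} is onto for every nonzero direct summand of every object of $\cX$.
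\end{enumerate}
Let $\ell$ be a relatively ample rational linearisation on $Q$. In the case of sheaves, assume that scalars act trivially on $\ell$. Then $\chi(\cX,F)=\chi(\cX^{\ell\text{-}ss},F)$ for all perfect complexes $F$.
\end{prop}

\begin{proof}
The Kempf-Ness stratification of $Q$, relative to the good quotient, is a $\Theta$-stratification to which \eqref{NAL} applies \cite{HL1}. Each centre $\cZ$ is open in the stack of graded objects $E=\bigoplus E_i$ of $\cX$. At least two of the $E_i$ are nonzero. For sheaves this is because scalars do not destabilise. For pairs it is because $s$ lies in $E_0$ and the grading is nontrivial.

So $\cZ$ is the reduction, with respect to $\det E$, of an open substack of a product of two or more quasi-smooth stacks. Let $\iota\colon\cZ'\to\cZ$ be its further reduction with respect to the determinant of one factor. By (ii) the traces of the factors are linearly independent on obstruction spaces. Hence $\cZ'$ is again quasi-smooth, with the same truncation, and its Euler characteristics are finite.

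Now $\dPic$ is quasi-smooth with smooth truncation and trivial obstruction bundle $H^2(\cO_S)$ of rank 1. So there is an exact triangle $\cO_{\cPic}[1]\to\cO_{\dPic}\to\cO_{\cPic}$, which pulls back to
$$
\iota_*\cO_{\cZ'}[1]\longrightarrow\cO_\cZ\longrightarrow\iota_*\cO_{\cZ'}.
$$
Therefore $\chi(\cZ,\,\cdot\,)$ vanishes on all perfect complexes, and the sum in \eqref{NAL} is zero.
\end{proof}

We apply this in two situations. In both, one parameter degenerations correspond to filtrations, and $\cX^{\ell\text{-}ss}$ is read off from the Hilbert-Mumford criterion.
\begin{itemize}
\item $\cX$ consists of the semistable objects on a wall, so $Q$ itself has a good quotient. Take $\ell$ to be the determinant line bundle whose weights measure the change in the stability inequality on leaving the wall. Then $\cX^{\ell\text{-}ss}$ consists of the semistable objects in the adjacent chamber.
\item $\cX=\PP_v(V)$. Take $\ell$ to be a rational determinant line bundle whose weight on $\bigoplus E_i$ is $\sum i\mult(E_i)/\mult(E)$, where $\mult$ is the leading coefficient of the Hilbert polynomial. It is $\cO(1)$ on the fibres, and $\cX^{\ell\text{-}ss}=P_v$.
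\end{itemize}

\subsection{Removing the section}
For a power series $\kappa$ in Chern classes define
$$
I_v(\kappa):=\int_{[P_v]^{\vir}}\omega\,\kappa(T)\td(U).
$$

\begin{prop}\label{frame}
\begin{enumerate}
\item[(a)] If $F$ is a polynomial in the exterior powers of $T$, then $I_v(\ch(F)\td)=\chi(\cM_v,\omega F)$. These values determine $I_v$.
\item[(b)] $I_v$ vanishes on homogeneous classes of degree $\ne v^2+2-b$.
\item[(c)] $\Inst^f_v(z)=f(z)^{-b}\,I_v\big(\Phi_f(T)f(tT^\vee)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
The summands of objects of $\PP_v(V)$ have no higher cohomology, so their obstruction spaces are those of the underlying sheaves. Thus Proposition \ref{wall} applies. Together with the Hodge cohomology of $\PP^{N-1}$ it gives, for $0\le j<N$,
$$
\chi\big(P_v,\omega F\otimes\Lambda^jU^\vee\big)=\chi\big(\PP_v(V),\omega F\otimes\Lambda^jU^\vee\big)=(-1)^j\chi(\cM_v,\omega F).
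$$
The case $j=0$ and virtual Riemann-Roch give the formula in (a). The $k$th Adams operation on $T$ has Chern character $\sum k^i\ch_i(T)$. So the classes $\ch(F)\td(T)$ span all characteristic classes of $T$ up to any given degree. This completes (a), and shows that for all $\kappa$
$$
\int_{[P_v]^{\vir}}\omega\,\kappa(T)\ch(\Lambda^jU^\vee)\td(U)=(-1)^jI_v(\kappa).
$$
The alternating sum over $j$ is $\int\omega\,\kappa(T)c_{N-1}(U)=N\,I_v(\kappa)$, which implies (b). For (c), substitute into \eqref{instdef} the identity
\[
\Phi_h(U)h(tU^\vee)=(-t^{-1/2})^{N-1}\sum_j(-t)^j\ch(\Lambda^jU^\vee)\td(U).\qedhere
\]
\end{proof}

In particular $I_v$, and hence $\VW^f_v$, does not depend on $n$.

\subsection{Removing the Brauer class}
The idea of deforming $S$ until the Brauer class dies is taken from \cite{BGJK}.

\begin{prop}\label{brauer}
$I_v$ does not depend on $G$. It equals $I_{v'}$ for an untwisted Mukai vector $v'$ with $(v')^2=v^2$ on a deformation of $S$.
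\end{prop}

\begin{proof}
Join two choices $G_0,G_1$ by the rational segment of stability conditions defined by the bundles $G_0^{\oplus i}\oplus G_1^{\oplus j}$. Along it the slopes of subsheaves vary by a bounded amount. So, as in \cite{MW}, the sheaves which are semistable somewhere on the segment form a bounded family, as do their saturated subsheaves which destabilise somewhere. The stability inequalities are affine along the segment, so there are finitely many walls, all rational. Proposition \ref{wall} applies on both sides of each. By Proposition \ref{frame}(a), $I_v$ is constant.

By the local Torelli theorem there is a smooth projective family through $S$, over a smooth affine base, which carries line bundles extending $H$ and $mc$ and whose period map to the space of positive 2-planes in
$$
\Pi:=\langle H,c\rangle^\perp\subset H^2(S,\R)
$$
is open. After passing to an \'etale neighbourhood the gerbe extends over the family, by proper base change. It has a locally free sheaf of weight 1 by Gabber's theorem \cite{dJ}, which we may take as $G$. The component of the relative Picard stack in class $mc$ is smooth over the base. So the spaces $P_v$ are the fibres of a quasi-smooth morphism, which is projective by \cite{Sim}. Hence $I_v$ is constant in the family.

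By the Hodge index theorem $\Pi$ has signature $(2,l)$ with $l\ge2$, so it contains a nonzero $(1,1)$ class. Apply to it the elements of $SO(\Pi)$ near the identity, rescale, and add elements of $\langle H,c\rangle_\R$. We obtain a nonempty open cone in $H^2(S,\R)$, each of whose points has type $(1,1)$ on some nearby fibre. An open cone contains arbitrarily large balls, so it meets the coset \eqref{coset}. On the corresponding fibre there is a line bundle $L$ of weight 1. There we change $G$ to $L$ and tensor all sheaves by $L^{-1}$.
\end{proof}

\subsection{Moving to rank 1}
Now let the sheaves be untwisted, with $G=\cO_S$, and let $v=(r,c,a)$ have $c\cdot H>0$. Then $H^2(E)=0$ on $\cM_v$, but we no longer assume that $H^1(E)=0$. So $V:=R\pi_*\cE$ is a two-term complex of vector bundles in degrees $0,1$. By Serre duality so is $R\mathcal Hom_\pi(\cE,\cO)[1]=V^\vee[-1]$.

If $W$ is either of these complexes, let $\PP_v(W)$ be the complement of the zero section in its derived total space. Normalise weights so that scalars act on $W$ with weight 1. If $F$ has weight $k$ and $N=\rk W$, the Koszul resolution of $\PP_v(W)\subset\PP_v(W^0)$ gives
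\begin{equation}\label{proj}
\chi\big(\PP_v(W),F\big)=\chi\Big(\cM_v,\,F\cdot\big(\Sym^kW^\vee-(-1)^N\det W\cdot\Sym^{-k-N}W\big)\Big),
\end{equation}
with negative symmetric powers read as zero.

Let $o=v(\cO_S)$. Besides $\PP_v(V)$ there is a second natural open substack of the stack of pairs in class $v$.
\begin{itemize}
\item If $r\ge2$ put $v'=v-o$ and $\PP':=\PP_{v'}(V^\vee[-1])$. It parametrises nonsplit extensions $0\to\cO_S\to E\to E'\to0$ with $E'$ semistable. In $K$-theory, $\cE=\cO+\cE'$.
\item If $r=0$ put $v'=o-v^\vee$, which has rank 1, and $\PP':=\PP_{v'}(V)$. Send $\cO_S\to E'$ to the cone $E$ of its derived dual $(E')^\vee\to\cO_S$. This identifies $\PP'$ with the pairs for which $E$ is pure of dimension 1 and $s$ has 0-dimensional cokernel \cite[Appendix B]{PT3}. In $K$-theory, $\cE=\cO-(\cE')^\vee$.
\end{itemize}
These identifications are made by rotating and dualising exact triangles. So they respect derived structures and, since $\det E=\det E'$, their reductions. The maps $\alb(E)$ and $\alb(E')$ differ by an isomorphism of their targets.

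\begin{prop}\label{lower}
$\chi(\PP_v(V),F)=\chi(\PP',F)$ for every perfect complex $F$ on the stack of pairs in class $v$.
\end{prop}

\begin{proof}
Let $(E,s)$ be a pair with $s\ne0$ and $E$ pure of positive dimension. The tangent complex of the unreduced stack of pairs is the cone of $R\Hom(E,E)\to R\Gamma(E)$. The map $\Ext^2(E,E)\to H^2(E)$ is dual to
$$
s\circ(\,\cdot\,)\colon\Hom(E,\cO_S)\longrightarrow\End(E).
$$
This is injective, because either $s$ is injective or $E$ is torsion. So the stack is quasi-smooth. Moreover \eqref{cosec} fails to be onto only if $\id_E$ is in the image, which forces $(E,s)\cong(\cO_S,1)$. Thus condition (ii) of Proposition \ref{wall} holds for any family of such pairs in which $(\cO_S,1)$ is never a direct summand.

Write $\mathsf P$ for the Hilbert polynomial. Given a rational polynomial $\delta\ge0$ of degree less than $\dim E$, call $(E,s)$ $\delta$-semistable if
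$$
\frac{\mathsf P(E_1)+\epsilon\,\delta}{\mult E_1}\ \le\ \frac{\mathsf P(E)+\delta}{\mult E}\qquad\text{for all }0\ne E_1\subset E,
$$
where $\epsilon=1$ if $s$ lies in $E_1$ and $\epsilon=0$ otherwise. For $\delta>0$ these pairs have a projective GIT moduli space, and there are only finitely many critical values of $\delta$ \cite{Wa,Lin}. For $\delta=0$ they form $\PP_v(V)$, and for small $\delta>0$ they form its $\ell$-semistable locus.

If $r=0$ then $(\cO_S,1)$ is never a summand, so by Proposition \ref{wall} the Euler characteristic of $F$ is independent of $\delta\ge0$. For $\delta\gg0$ the semistable pairs are those with 0-dimensional cokernel \cite{Lin}, which form $\PP'$.

If $r\ge2$ then $(\cO_S,1)$ can be a summand of a $\delta$-semistable pair only at
$$
\delta_0=\big(\mathsf P(E)-r\,\mathsf P(\cO_S)\big)/(r-1),
$$
which is positive because $c\cdot H>0$. So the Euler characteristic is constant for $0\le\delta<\delta_0$. At $\delta_0$ the subpair $(\cO_S,1)$ gives equality above, so the semistable pairs are the extensions of semistable sheaves $E'$ by $(\cO_S,1)$. Just below $\delta_0$ such a pair is semistable if and only if the extension does not split over any nonzero subobject of $E'$. By the Hilbert-Mumford criterion this is also the semistable locus of $\PP'$ for the relatively ample linearisation $\ell^{-1}$, where $\ell$ is built from $E'$. The extensions in $\PP'$ are nonsplit, so one more application of Proposition \ref{wall} finishes the proof.
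\end{proof}

\section{Computation on Hilbert schemes}\label{comp}

By a \emph{tautological expression} $\Psi$ we mean a rational polynomial in $(\det V)^{\pm1}$ and the exterior powers of $V$, $V^\vee$ and $R$.

\begin{prop}\label{univ}
Let $v=(r,c,a)$ be untwisted, with $c\cdot H>0$ and either $r=1$ or $a>r$. If $S$ is abelian assume $v^2>0$. Then $\chi(\cM_v,\omega\Psi)$ depends only on $\Psi$ and the integers $b,\,r,\,c^2,\,a$.
\end{prop}

\begin{proof}
We may assume $\Psi$ has weight zero, since other weights contribute nothing.

First let $r=1$. Modulo scalars, $\cM_v$ is the smooth variety $\Hilb^kS\times\Pic^c(S)$, where $k$ is determined by the given integers. Fixing $L\in\Pic^c(S)$ we have $V=\chi(L)-L^{[k]}$ and $R=\chi(\cO_S)-T_{\Hilb^kS}$. By Riemann-Roch, $\chi(\cM_v,\omega\Psi)$ is the integral of a universal polynomial in the Chern classes of $L^{[k]}$ and the tangent bundle, taken over $\Hilb^kS$ in the $K3$ case and over $\Kum^kS$ in the abelian case. Such integrals over $\Hilb^kS$ depend only on $c^2$, $c\cdot K_S$, $K_S^2$ and $c_2(S)$ by \cite[Theorem 4.1]{EGL}.

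In the abelian case $\ch(L^{[k]})=\pi_*(\ch(\cO_Z)e^c)$, where $Z$ is the universal subscheme. So the integral is the value at $c$ of a polynomial function on $H^2(S,\C)$. Using Douady spaces this function is defined for every 2-dimensional complex torus, and it is locally constant in families. The linear complex structures on the oriented torus $\R^4/\Z^4$ form a connected family. So the function is the same for all tori and is $SL_4(\Z)$-invariant. By Zariski density it is invariant under $SL_4(\C)$, which acts on $H^2$ through $SO_6(\C)$. It is therefore a polynomial in $c^2$.

Now let $r\ne1$. Then $\rk V\ge a>0$, so \eqref{proj} and Proposition \ref{lower} give
$$
\chi(\cM_v,\omega\Psi)=\chi\big(\PP_v(V),\omega\Psi\big)=\chi(\PP',\omega\Psi).
$$
On $\PP'$, writing $V',R'$ for the classes built from $\cE'$, we have
\begin{align*}
V&=\chi(\cO_S)+V',&R&=\chi(\cO_S)+R'+V'+V'^\vee&&(r\ge2),\\
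V&=\chi(\cO_S)-V'^\vee,&R&=\chi(\cO_S)+R'-V'-V'^\vee&&(r=0).
\end{align*}
So \eqref{proj} turns the last Euler characteristic into $\chi(\cM_{v'},\omega\Psi')$, for a tautological expression $\Psi'$ depending only on $\Psi,\,b,\,r,\,a$. The vector $v'$ has the same $c$, again satisfies the hypotheses, and has rank $r-1$ or 1. We conclude by induction.
\end{proof}

\begin{thm}\label{instthm}
For every Mukai vector, twisted or not, $I_v(\kappa)=\int_{Y_v}\kappa(T_{Y_v})$.
\end{thm}

\begin{proof}
By Proposition \ref{brauer} we may assume that $v$ is untwisted and $G=\cO_S$. By Proposition \ref{frame}(b) we may assume that $v^2+2-b\ge0$.

Suppose first that $(r,c)\ne0$. Tensoring by a large power of $H$ does not change $I_v$. It arranges that $c\cdot H>0$ and $a>r$, and also that $c^2>0$ if $r>0$. If $r=0$ then $c^2=v^2\ge b-2$. In either case there is a surface $S'$ of the same type with a \emph{primitive} class $c'$ such that $(c')^2=c^2$. We take $c'$ to be ample if $c^2>0$, and otherwise to be the class of a smooth elliptic or rational curve on a $K3$ surface.

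Put $v'=(r,c',a)$ and choose a generic polarisation on $S'$. Propositions \ref{frame}(a) and \ref{univ} show that $I_v=I_{v'}$. As $v'$ is primitive, semistability implies stability, and $\cM_{v'}$ modulo scalars is a smooth projective variety with tangent bundle $T$. In the $K3$ case it is deformation equivalent to $\Hilb^{v^2/2+1}S$ \cite{Mu2,Y1}. In the abelian case it is deformation equivalent to $\widehat S\times\Hilb^{v^2/2}S$ and $\alb$ is its Albanese map \cite[Theorem 0.1]{Y1}. So the fibres of $\alb$ are deformation equivalent to $Y_v$, and they have trivial normal bundle. In both cases Riemann-Roch and Proposition \ref{frame}(a) give the result.

What is left is $v=(0,0,k)$ on a $K3$ surface, with $Y_v=S$. The functional $I_v$ lives in degree 2, and $c_1(T)=0$ by self-duality. So it suffices to check that $I_v(\td)=2$. We may take $n=0$. Then $P_v=\Hilb^kS$, $V=\cO^{[k]}$ and $T+U=T_{\Hilb^kS}-U^\vee$. Therefore $I_v(\td)=\chi(\Hilb^kS,\Lambda_{-1}U)$. Scala \cite{Sc} shows that $H^*(\Lambda^j\cO^{[k]})=\Lambda^jH^*(\cO_S)\otimes\Sym^{k-j}H^*(\cO_S)$, so
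$$
\chi(\Lambda_{-y}V)=(k+1)-2ky+(k-1)y^2=(1-y)\big(k+1-(k-1)y\big).
$$
Dividing by $1-y$ and setting $y=1$ gives 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The rank of $T$ exceeds $\dim Y_v$ by $b$, and each trivial summand contributes $f(z)$ to $\Phi_f(T)f(tT^\vee)$. So Proposition \ref{frame}(c) and Theorem \ref{instthm} give $\Inst^f_v(z)=\varphi_f(Y_v;z)$. Now apply Theorem \ref{mcf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The formula of \cite{DMVV}, proved in \cite{BL}, and its abelian analogue \cite{NW} state respectively that
$$
\varphi_\vartheta(\Hilb^{k+1}S)=\Delta\,\vartheta^2\,\psi_k,\qquad\varphi_\vartheta(\Kum^kS)=k^4\,\vartheta^{-2}\cdot\big(\vartheta^2\big|\mathsf V_k\big).
$$
Substituting these into Theorem \ref{A} gives \eqref{ellK3} and \eqref{ellab}. At $q=0$ we have $\vartheta^2|\mathsf V_k=\sum_{l|k}l^{-3}h(lz)^2$, so
$$
\VW^h_v=k^4\sum_{d|v}\ \sum_{l\,|\,k/d^2}l^{-3}\,[dl]_t^2.
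$$
Put $j=dl$ and $i=k/j$. The summand becomes $k\,i^3d^3[j]^2_t$, and $d$ runs over the divisors of $\gcd(i,j,D)$. This is \eqref{Kab}.
\end{proof}

The $SU(r)$ invariants of \cite{TT,T1} fix only the determinant. On an abelian surface they are given by \eqref{def} with $\omega$ replaced by the pullback of the point class of $\Pic^c(S)$, and $b$ replaced by 2.

\begin{prop}\label{SU}
Let $v$ be an untwisted Mukai vector of rank $r>0$ on an abelian surface. For every $f$, its $SU(r)$ invariant is $r^2\sum_{d|v}d^2$ if $v^2=0$, and is zero otherwise.
\end{prop}

\begin{proof}
With these replacements Theorem \ref{mcf} and Propositions \ref{frame} and \ref{lower} hold with the same proofs. Thus the invariant is $\sum_{d|v}d^4\,\Inst^f_{v/d}(dz)$, and it vanishes for $v^2<0$ by Proposition \ref{frame}(b). Proposition \ref{univ} holds with no condition on $v^2$, since the rank 1 integrals are now over $\Hilb^kS$, where \cite{EGL} applies. So $\Inst^f_v=\varphi_f(Y)$, where $Y$ is a fixed determinant moduli space of stable sheaves for a primitive vector with the same rank and square.

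If $v^2>0$ then a finite \'etale cover of $Y$ has an abelian surface as a factor \cite{Y1}, so the Chern numbers of $Y$ vanish. If $v^2=0$ the sheaves are simple semihomogeneous bundles. They form one $\widehat S$-orbit with stabiliser of order $r^2$ \cite{Mu1}, so $Y$ consists of $r^4/r^2$ points. The invariant is then $\sum_{d|v}d^4(r/d)^2$.
\end{proof}

\section{S-duality}\label{dual}

We prove Theorem \ref{C}. The gerbe is the one with $B=-\tilde w/r$, so that $e^Bv$ has $c=0$ for all $v=(r,\tilde w,a)$. Write $\ee(x)=\exp(2\pi ix)$.

The terms of \eqref{ellK3} indexed by $d$ occur when $r=de$, $\tilde w=du$ and $d|a$. As $a$ varies, $k=v^2/2d^2$ runs through the integers congruent to $u^2/2$ modulo $e$, and $p^{v^2/2r}=p^{dk/e}$. Therefore
\begin{equation}\label{hecke}
Z_{r,w}=\sum_M\frac{g_M(w)}e\ \chi_{10}^{-1}\Big(\tau,\,d\zeta,\,\frac{d\sigma+j}e\Big).
\end{equation}
Here $M=\left(\begin{smallmatrix}d&j\\0&e\end{smallmatrix}\right)$ runs over the matrices with $de=r$ and $0\le j<e$. The coefficient $g_M(w)$ is $\ee(-ju^2/2e)$ if $w=du$, and is zero if $d$ does not divide $w$. This gives the meromorphic continuation.

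The group $SL_2(\R)\subset Sp_4(\R)$ acts on the Siegel upper half space by
$$
\gamma(\tau,\zeta,\sigma)=\Big(\tau-\frac{\gamma_{21}\zeta^2}{\gamma_{21}\sigma+\gamma_{22}},\ \frac\zeta{\gamma_{21}\sigma+\gamma_{22}},\ \gamma\sigma\Big),
$$
and $\gamma\in SL_2(\Z)$ multiplies $\chi_{10}$ by $(\gamma_{21}\sigma+\gamma_{22})^{10}$. Let $M$ act through $M/\sqrt r$ and put $\Omega=(\tau,\sqrt r\,\zeta,\sigma)$. Then the argument of $\chi_{10}^{-1}$ in \eqref{hecke} is $M\Omega$. The substitution in Theorem \ref{C} is $\Omega\mapsto J\Omega$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

Write $MJ=\gamma M'$ with $\gamma\in SL_2(\Z)$. This defines a permutation $M\mapsto M'$ of our matrices. The automorphy factor of $\gamma$ at $M'\sigma$ is $e\sigma/e'$, so
$$
\frac1e\,\chi_{10}^{-1}(MJ\Omega)=\sigma^{-10}\Big(\frac{e'}e\Big)^{11}\frac1{e'}\,\chi_{10}^{-1}(M'\Omega).
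$$
Theorem \ref{C} now follows from \eqref{hecke} and the next lemma.

\begin{lem}
$\displaystyle r^{-11}\sum_{w'}\ee(w\cdot w'/r)\,g_{M'}(w')=(e'/e)^{11}g_M(w)$.
\end{lem}

\begin{proof}
Over the $l$-adic integers, for every prime $l$, the $E_8$ lattice is a sum of four hyperbolic planes. So $H^2(S,\Z/r)$, with its quadratic form $w^2/2$, is a sum of eleven hyperbolic planes. Both sides factorise accordingly. It is therefore enough to treat one plane, with $w=(x,y)$, $w^2/2=xy$ and the exponent 11 replaced by 1.

Let $L_M\subset(\Z/r)^2$ be the subgroup spanned by the rows of $M$. Summing a geometric series shows that
$$
g_M(x,y)=\frac er\sum_{\eta\,:\,(x,\eta)\in L_M}\ee(-y\eta/r).
$$
Applying this to $M'$ and summing over $y'$ first,
$$
\frac1r\sum_{x',y'}\ee\Big(\frac{xy'+x'y}r\Big)\,g_{M'}(x',y')=\frac{e'}r\sum_{x'\,:\,(x',x)\in L_{M'}}\ee(x'y/r).
$$
Since $L_{M'}=L_MJ$, the condition $(x',x)\in L_{M'}$ is equivalent to $(x,-x')\in L_M$. So the right hand side is $(e'/e)\,g_M(x,y)$.
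\end{proof}

\end{document}
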